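\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NAP}{\mathrm{NAP}}
\newcommand{\BCact}{\mathrm{BCact}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\ed}[1]{\overrightarrow{#1}}
\DeclareMathOperator{\In}{in}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Cacti and subdivided simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dotsenko and Griffin attached an operad of based $C$-cacti to every graded augmented cocommutative coalgebra $C$. Using filtered distributive laws, they showed that it is Koszul and that its underlying $\mathbb{S}$-module is $\Perm\circ\NAP_{\overline{C}}$. We give a short direct proof of this theorem over an arbitrary field. Once the bar complex is filtered by the level of a tree, it splits into relative chain complexes of subdivided simplices, each taken modulo either its boundary or a cone.
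\end{abstract}
\maketitle

\section{Introduction}

Rooted trees carry a particularly simple operad structure: to substitute a tree into a vertex of another one, glue its root to that vertex. Livernet~\cite{Liv} identified the result with the operad $\NAP$ of algebras satisfying $(ab)c=(ac)b$. Chapoton and Livernet~\cite{CL} proved that it is Koszul, by describing its partition posets in terms of subtrees and applying a criterion of Vallette~\cite{Val}. When the edges are labelled by points of a pointed space $Y$, a tree becomes a recipe for gluing copies of $Y$ into a cactus. Identifying the recipes that give the same cactus leads to the operad of based $Y$-cacti, which Dotsenko and Griffin~\cite{DG} introduced in connection with automorphisms of free products. It has a linear counterpart $\BCact_C$ for every graded augmented cocommutative coalgebra $C$. The main theorem of~\cite{DG} says that $\BCact_C$ is Koszul and is isomorphic to $\Perm\circ\NAP_{\overline{C}}$ as an $\mathbb{S}$-module.

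The proof in~\cite{DG}, which is the only one we know, has three parts. The operad $\NAP_{\overline{C}}$ is shown to be Koszul by means of a Gr\"obner basis and an inversion of power series. A Koszulness criterion for filtered distributive laws is extended to all characteristics through shuffle operads. Finally, the hypothesis of that criterion is checked by rewriting the ambiguous monomials of weight three.

We replace all three parts by one observation: the ways of writing a rooted tree as an operadic composite are indexed by simplices in a subdivision of the simplex spanned by its edges. Up to terms of lower level, the cactus relations just delete some facets of this simplex. If they delete the whole boundary, the tree contributes one class to the bar homology, in the top degree. Otherwise they delete a cone, and the tree contributes nothing. The argument needs neither a Koszulness criterion nor the Koszulness of any other operad. It uses only the definition of the bar complex and the homology of a simplex, and $C$ may be infinite-dimensional.

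Several ideas are borrowed. Reductions, irreducible trees and the level come from~\cite{DG}, although we prove all that we need about them. The presentation of $\NAP$ is that of~\cite{Liv}, and the decompositions of a rooted tree were studied in~\cite{CL}. Filtering a bar complex until simplices appear is the method of Priddy~\cite{Pri} and Hoffbeck~\cite{Hof}; they filter by an order on monomials, which we do not need. Complexes of nested sets are familiar as subdivisions, see for instance~\cite{FM}. Proving normal forms independent by building an action on them is van der Waerden's trick~\cite{vdW}.

Section~\ref{sec:background} fixes conventions. In Section~\ref{sec:cacti} we find the presentation and a basis of $\BCact_C$, and in Section~\ref{sec:Koszul} we prove the main theorem. Section~\ref{sec:homology} is a supplement, in which the same filtration computes the homology operad of based $Y$-cacti.

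\section{Trees, coalgebras, bar complexes}\label{sec:background}

We work with graded vector spaces over an arbitrary field $\kk$. Tensor products are indexed by finite sets, and the Koszul signs that come from permuting their factors are left implicit.

\subsection{Trees}
All trees are rooted, with edges directed away from the root. We write $E(T)$ for the set of edges of $T$, and $E_v$ for the set of edges leaving a vertex~$v$. The \emph{level} $l(T)$ is the sum of the distances from the vertices to the root.

\subsection{Coalgebras}
Let $C$ be a graded cocommutative coalgebra with coproduct $\Delta(c)=\sum c_{(1)}\otimes c_{(2)}$. An augmentation of $C$ is an element $\one$ of degree zero and counit $1$ with $\Delta(\one)=\one\otimes\one$. Fix a homogeneous basis of $C$ containing $\one$, and let $\overline{C}\simeq C/\kk\one$ be the span of its other elements. One may arrange that $\overline{C}$ is the kernel of the counit, but any choice will do. A \emph{labelled tree} has an element of this basis on each edge; more general labels are expanded by multilinearity.

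\subsection{Bar complexes}
Components of operads are indexed by nonempty finite sets. Let $\calP$ be an operad with $\calP(1)=\kk$, and let $|I|\ge2$. A \emph{nesting} of $I$ is a family $\calN$ of subsets of $I$, each with at least two elements, such that $I\in\calN$ and any two members are nested or disjoint. For $N\in\calN$, let $\In(N)$ be the partition of $N$ into the maximal members of $\calN$ properly contained in $N$ and the remaining singletons. The bar complex is
\[
B(\calP)(I)=\bigoplus_{\calN}\ \det(\calN)\otimes\bigotimes_{N\in\calN}\calP(\In(N)),
\]
where $\det(\calN)$, the top exterior power of $\kk^{\calN}$, accounts for the suspensions. The summand of $\calN$ has \emph{bar degree} $|\calN|\le|I|-1$, and we call its factor in $\calP(\In(N))$ the \emph{decoration} of $N$. The differential is the alternating sum, over the members $N\ne I$, of the maps that delete $N$ and compose its decoration into that of the next larger member.

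A binary quadratic operad is \emph{Koszul} if, for every $I$, the homology of $B(\calP)(I)$ is concentrated in bar degree $|I|-1$. This is the standard definition in arbitrary characteristic; see \cite{Fre} or \cite[Section~1]{Hof}.

\section{The linear operad of cacti}\label{sec:cacti}

\subsection{Reductions}
For a graded vector space $D$, put $\NAP_D(I)=\bigoplus_T D^{\otimes E(T)}$, where $T$ runs over the trees with vertex set $I$. The composite $T\circ_v T'$ is formed by identifying the root of $T'$ with the vertex $v$ of $T$ and keeping all labels. We write $x\cdot_c y$ for the binary operation given by the edge $\ed{xy}$ with label $c$. So in $\NAP_D$, the product $T\cdot_c T'$ joins the root of $T$ to that of $T'$ by an edge labelled $c$.

An edge $e=\ed{jk}$ of a labelled tree $T\in\NAP_C(I)$ is \emph{reducible} if its label is $\one$ and $j$ is not the root. In that case let $c$ be the label of the edge $\ed{ij}$ entering $j$. The \emph{reduction} $T_e$ is obtained by replacing $\ed{jk}$ with $\ed{ik}$ and labelling the pair $\ed{ij},\ed{ik}$ by $\sum c_{(1)}\otimes c_{(2)}$. A labelled tree without reducible edges is \emph{irreducible}. Two properties are immediate.
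\begin{itemize}
\item[(R1)] The trees occurring in $T_e$ have smaller level than $T$, since $k$ and its descendants have moved closer to the root.
\item[(R2)] A reducible edge of one factor of a composite is reducible in the composite, and reducing it before or after composing gives the same result.
\end{itemize}
By (R2), the differences $T-T_e$ span an operadic ideal.

\begin{definition}[\cite{DG}]
The operad $\BCact_C$ of \emph{based $C$-cacti} is the quotient of $\NAP_C$ by the span of all the differences $T-T_e$.
\end{definition}

\begin{proposition}\label{prop:presentation}
The operad $\BCact_C$ is presented by the operations $\cdot_c$, linear in $c\in C$, and the quadratic relations
\begin{align}
(x\cdot_c y)\cdot_{c'}z&=(x\cdot_{c'}z)\cdot_c y,\label{eq:nap}\\
x\cdot_c(y\cdot_{\one}z)&=\sum(x\cdot_{c_{(1)}}y)\cdot_{c_{(2)}}z.\label{eq:cact}
\end{align}
\end{proposition}

\begin{proof}
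A multilinear monomial is uniquely of the form $(\cdots(x\cdot_{c_1}m_1)\cdots)\cdot_{c_s}m_s$, with $x$ a variable, $s\ge0$, and $m_1,\ldots,m_s$ shorter monomials. By induction, it is the same thing as a labelled tree with a total order on each $E_v$. Relation~\eqref{eq:nap} exchanges two consecutive edges in one of these orders, so it presents $\NAP_C$. If $e=\ed{jk}$ is reducible in $T$, put it last in $E_j$. The monomial then has a submonomial $x\cdot_c(y\cdot_\one z)$, and applying~\eqref{eq:cact} to it turns $T$ into $T_e$. Conversely, \eqref{eq:cact} is itself a reduction.
\end{proof}

\subsection{Irreducible trees}
Deleting the edges labelled $\one$ cuts an irreducible tree into \emph{pieces}. These are trees with labels in $\overline{C}$, and one of them contains the root. The deleted edges joined the root to the roots of the other pieces, so irreducible trees correspond bijectively to forests with labels in $\overline{C}$ and one distinguished component.

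\begin{proposition}\label{prop:basis}
The irreducible trees form a basis of $\BCact_C$, and there is an isomorphism of $\mathbb{S}$-modules $\BCact_C\simeq\Perm\circ\NAP_{\overline{C}}$.
\end{proposition}

\begin{proof}
They span by (R1). To prove independence in $\BCact_C(I)$, let $A$ be the vector space with basis the irreducible trees on nonempty subsets of $I$. Let $a,b$ be two such trees, and let $b_1,\ldots,b_s$ be the pieces of $b$. If $a$ and $b$ share a vertex, put $a\cdot_c b=0$. Otherwise define $a\cdot_c b\in A$ by joining the root of $a$ to the roots of $b_1,\ldots,b_s$ with edges labelled by the iterated coproduct $\sum c_{(1)}\otimes\cdots\otimes c_{(s)}$. By cocommutativity, the numbering of the pieces does not matter.

Relation~\eqref{eq:nap} holds in $A$, because both sides attach the same things to the root of $x$. Since $\Delta(\one)=\one\otimes\one$, the pieces of $y\cdot_\one z$ are those of $y$ together with those of $z$, so~\eqref{eq:cact} holds by coassociativity. Thus $A$ is a $\BCact_C$-algebra. Now evaluate an irreducible tree $T\in\BCact_C(I)$ on the one-vertex trees in $A$. In a monomial representing $T$, the right argument of every product has all its labels in $\overline{C}$. It is therefore a single piece, and the product is the same as in $\NAP_C$. So the value is $T$ itself, which proves independence.

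The space $\Perm(J)$ has the set $J$ as a basis. Hence $\Perm\circ\NAP_{\overline{C}}$ is the space of forests with labels in $\overline{C}$ and one distinguished component, and cutting into pieces is the required equivariant isomorphism.
\end{proof}

\section{Koszulness of cacti}\label{sec:Koszul}

\subsection{The simplex of a tree}
A \emph{fan} of a tree $T$ is a nonempty subset $S$ of some $E_v$, and $v$ is its \emph{source}. A \emph{flag} is a set $\sigma$ of fans in which any two with the same source are comparable under inclusion. Its \emph{support} is the union of its fans.

For a nonempty subset $U\subseteq E(T)$, let $K(T,U)$ be the complex spanned by the oriented flags whose support contains $U$. The degree of a flag is its number of fans. The differential is the alternating sum of the deletions of one fan, a term being zero when its support no longer contains $U$.

\begin{proposition}\label{prop:simplex}
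If $U\ne E(T)$, then $K(T,U)$ is acyclic. If $U=E(T)$, its homology is one-dimensional and lies in degree $|E(T)|$.
\end{proposition}

\begin{proof}
The simplex $\Sigma$ with vertex set $E(T)$ is the join of its faces spanned by the nonempty sets $E_v$. Subdividing each of these faces barycentrically gives a triangulation of $\Sigma$ whose vertices are the fans and whose simplices are the nonempty flags. The smallest face of $\Sigma$ containing a flag is its support. So, up to a shift of degree by one, $K(T,U)$ is the relative chain complex of $(\Sigma,\Sigma')$ in this triangulation, where $\Sigma'$ is the union of the faces that do not contain $U$. If $U=E(T)$, then $\Sigma'$ is the boundary of $\Sigma$. Otherwise $\Sigma'$ is a cone with apex any element of $E(T)\setminus U$, so both $\Sigma$ and $\Sigma'$ are contractible.
\end{proof}

\subsection{The bar complex of cacti}
The \emph{branch} $[S]$ of a fan $S$ is the set consisting of its source and all vertices reached by directed paths that start with an edge of $S$. For a labelled tree $T$ with root $r$, put
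\[
U(T)=E_r\cup\{\text{edges labelled }\one\}.
\]
By Proposition~\ref{prop:basis}, the nestings of $I$ decorated by irreducible trees form a basis of $B(\BCact_C)(I)$. Composing all the decorations in $\NAP_C$, without making any reductions, gives a labelled tree on $I$, which we call the \emph{total tree}.

\begin{proposition}\label{prop:bar}
This basis is in bijection with the pairs $(T,\sigma)$, where $T$ is a labelled tree on $I$ and $\sigma$ is a flag of $T$ whose support contains $U(T)$. Here $T$ is the total tree, and the nesting is $\{[S]:S\in\sigma\}$.
\end{proposition}

\begin{proof}
First allow arbitrary labelled trees as decorations. Let $N\subseteq I$ with $|N|\ge2$. We can write $T=T'\circ_v T''$ with $T''$ a tree on $N$ exactly when $N$ spans a subtree that meets the other edges of $T$ only at its own root, that is, when $N$ is a branch. Then $T''$ is the restriction of $T$ to $N$, and $T'$ is obtained by contracting~$N$. Contracting minimal members one at a time, we see that a decorated nesting is the same thing as a labelled tree $T$ with a nesting made of branches of $T$.

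Two branches with different sources are always nested or disjoint. Indeed, if they meet, then one contains the source of the other, and hence the whole of it. Two branches with the same source meet, and they are nested exactly when their fans are. Since $I=[E_r]$, nestings made of branches correspond to flags $\sigma$ that have $E_r$ as a member or, equivalently, whose support contains $E_r$.

Finally, in the decoration of $[S]$, the edges leaving the root are the edges of $S$ that lie in no smaller fan of $\sigma$. So an edge of $T$ leaves the root of its decoration if and only if it lies in the support of $\sigma$. Hence all the decorations are irreducible if and only if the support contains every edge labelled $\one$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $C$ be a graded augmented cocommutative coalgebra over any field. Then the operad $\BCact_C$ is Koszul, and $\BCact_C\simeq\Perm\circ\NAP_{\overline{C}}$ as $\mathbb{S}$-modules.
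\end{theorem}

\begin{proof}
By Propositions~\ref{prop:presentation} and~\ref{prop:basis}, it remains to show that the homology of $B(\BCact_C)(I)$ is concentrated in bar degree $|I|-1$.

Consider the term of the differential of $(T,\sigma)$ that deletes the branch of a fan $S\ne E_r$. Composing the two decorations in $\NAP_C$ leaves the total tree unchanged. If the support of $\sigma\setminus\{S\}$ contains $U(T)$, the new decoration is irreducible, and the term is $(T,\sigma\setminus\{S\})$ with the sign it has in $K(T,U(T))$. If not, the new decoration is reducible, and at least one reduction is needed to express it in the basis. By (R2) each such reduction is a reduction of the total tree, so by (R1) the term is a combination of pairs $(T',\sigma')$ with $l(T')<l(T)$. The fan $E_r$ is never deleted in the bar complex, and deleting it gives zero in $K(T,U(T))$.

The level of the total tree therefore defines a finite filtration by subcomplexes, and
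\[
\operatorname{gr}B(\BCact_C)(I)\simeq\bigoplus_T K(T,U(T)),
\]
where $T$ runs over the labelled trees on $I$. Each of them has $|I|-1$ edges, so by Proposition~\ref{prop:simplex} the right-hand side has homology only in degree $|I|-1$. By the long exact sequences of the filtration, the same holds for $B(\BCact_C)(I)$.
\end{proof}

\begin{example}
For $|I|=3$, the simplex $\Sigma$ is a segment. If both edges of $T$ leave the root, the segment is cut at its midpoint and taken modulo both ends; the resulting class is relation~\eqref{eq:nap}. If $T$ is a path, the segment is not subdivided. When the upper label is $\one$, it is again taken modulo both ends, and the class is relation~\eqref{eq:cact}. For any other upper label it is taken modulo one end, and there is no homology.
\end{example}

\begin{remark}
The bar homology has one basis element for each labelled tree in which all edges not leaving the root are labelled $\one$. If $\dim C=d<\infty$, Cayley's count of trees by vertex degrees gives $\dim\BCact_C^!(n)=nd(n+d-1)^{n-2}$. For $C=\kk$ we have $\BCact_C=\Perm$, and this is the dimension $n^{n-1}$ of the $n$th component of the pre-Lie operad. Taking $U(T)=E_r$, with no reductions and no filtration, the same proof shows that $\NAP_D$ is Koszul for every $D$.
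\end{remark}

\section{The homology of cacti}\label{sec:homology}

The level also gives a quick proof of the homology computation of~\cite{DG}. We work with a pointed simplicial set $(Y,\bullet)$, as does the published version of that paper; we make no claim about arbitrary pointed topological spaces, for which the preprint states the result. Put $\NAP_Y(I)=\coprod_T Y^{E(T)}$, and let $\BCact_Y$ be its quotient by the reductions, with $\bullet$ in place of $\one$ and the diagonal in place of $\Delta$.

\begin{theorem}
For $C=H_*(Y;\kk)$, the operads $H_*(\BCact_Y;\kk)$ and $\BCact_C$ are isomorphic.
\end{theorem}

\begin{proof}
The K\"unneth formula gives a morphism of operads $\NAP_C\simeq H_*(\NAP_Y)\to H_*(\BCact_Y)$. The two sides of~\eqref{eq:cact} are the images of $c$ under two maps $Y\to\NAP_Y(3)$ that agree in $\BCact_Y(3)$, so this morphism factors through $\BCact_C$.

Apply Proposition~\ref{prop:basis} to the coalgebra with basis $Y_m$ and coproduct $y\mapsto y\otimes y$. It shows that every $m$-simplex of $\BCact_Y(I)$ has a unique irreducible representative. Let $X_p\subseteq\BCact_Y(I)$ be the image of the trees of level at most $p$. By (R1), the simplices of $X_p$ outside $X_{p-1}$ are the irreducible trees of level $p$. Hence the relative chain complex of $(X_p,X_{p-1})$ is the direct sum, over the trees $T$ of level $p$, of those of the pairs $Y^{E_r}\times(Y,\bullet)^{E(T)\setminus E_r}$. Let $R_p\subseteq\BCact_C(I)$ be the span of the irreducible trees of level $p$. By the K\"unneth formula, the composite $R_p\to H_*(X_p)\to H_*(X_p,X_{p-1})$ is bijective. The long exact sequence of the pair therefore gives $H_*(X_p)=H_*(X_{p-1})\oplus R_p$, and induction on $p$ finishes the proof.
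\end{proof}

\end{document}
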